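\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\FX}{\mathcal{F}^X_T}
\newcommand{\hmin}{h_{\min}}

\begin{document}

\title[A short proof of an oracle inequality]{A short proof of the oracle inequality for local polynomial estimation of the intensity of a doubly stochastic Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $N$ be a doubly stochastic Poisson process with intensity $nq(X_t)$, where $X$ is an observed continuous It\^o semimartingale. Deschatre proved an oracle inequality for the local polynomial estimator of $q$ whose bandwidth is selected by penalized comparison to overfitting. We give a short proof of this result that does not appeal to any concentration theorem for U-statistics or empirical processes. The jumps of $N$ are split into two halves by coin tossing, and the Cauchy--Schwarz inequality reduces the problem to the Laplace transform of a real valued Poisson integral. The bounds in probability and in expectation both follow from one pathwise inequality. The assumptions and the leading constant are unchanged, and the remainder terms are smaller.
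\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The rate at which random events occur often depends on an observed quantity that varies in time. Spikes in electricity prices, for instance, become more frequent in cold weather. In \cite{deschatre18}, Deschatre models such data by a doubly stochastic Poisson process with intensity $\lambda_t=nq(X_t)$, estimates $q$ by local polynomials and chooses the bandwidth from the data. The central result, \cite[Proposition 6]{deschatre18}, is an oracle inequality, which compares the selected estimator with the best one in the collection.

\medskip
The selection rule is the penalized comparison to overfitting of Lacour, Massart and Rivoirard \cite{lacour17}, introduced for density estimation and related to the method of Goldenshluger and Lepski \cite{goldenshluger11}. It is extended to bandwidth matrices in \cite{varet19} and to regression in \cite{halconruy20}. As far as we know, the existing proofs of its oracle inequality in these settings all rest on an exponential inequality for degenerate U-statistics, that of Houdr\'e and Reynaud-Bouret \cite{houdre03}. The Poisson version of this inequality relies in turn on the Talagrand type inequality of \cite{reynaud03}.

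\medskip
In \cite{deschatre18}, the inequality of \cite{houdre03} is applied twice, and four norms of a kernel are estimated each time. The first application compares the loss with its expectation, following \cite{lerasle16}. The second controls the cross term in the selection criterion. The linear terms are handled separately by Bernstein's inequality, and the bound in expectation needs a further moment estimate on an exceptional event.

\subsection{Objectives and results}
Our objective is to prove the whole of \cite[Proposition 6]{deschatre18} from two textbook properties of Poisson processes, the colouring theorem and the exponential formula. Let $\hat q_h$, $h\in\cH$, be the estimators, $q_h$ their conditional means given $X$, and $\hat h$ the selected bandwidth. Let $\alpha>0$ be the weight of the variance in the criterion and $A=\alpha\vee\alpha^{-1}$. We show that
\[
\|\hat q_{\hat h}-q\|_I\le \sqrt A\,\min_{h\in\cH}\|\hat q_h-q\|_I+A\left(2\|q_{\hmin}-q\|_I+7\zeta\right),
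\]
where $\zeta$ is an explicit random variable of order at most $n^{-1/2}\log(8|\cH|)$, with an exponential tail. Squaring gives the oracle inequality, see Propositions \ref{oracle} and \ref{original}. In expectation, the remainder is $O(\log(n\vee|\cH|)^3/n)$, against $O(\log(n\vee|\cH|)^6/n)$ in \cite{deschatre18}.

\medskip
The simplification comes from normalizing the error terms by a random quantity, the loss plus the estimated variance. After a random split of the jumps, an error term is the average of a scalar product $\langle S^+,Z^-\rangle_I$ of two independent vectors, and this random quantity is exactly the average of $\|S^+\|_I^2$. The Cauchy--Schwarz inequality then leaves only the projection of $Z^-$ on an independent direction. The quadratic and linear terms are treated together, and the loss never has to be compared with its expectation.

\medskip
Several ingredients are borrowed. Decoupling a quadratic form by a random partition, followed by Jensen's inequality, is classical, see \cite{bourgain87} and the proof of the Hanson--Wright inequality in \cite{rudelson13}. Thinning Poisson data into a training set and a validation set is used in \cite{birge06,brown13,cronie21,oliveira22}. In \cite{vaart06}, hold-out bounds are averaged over splits, for estimators trained on part of the data. The expansion \eqref{criterion} of the criterion comes from \cite{lacour17}, and the deterministic estimates of Proposition \ref{kernelbounds}, which we prove again, are those of \cite{deschatre18}. What we have not seen elsewhere is the self-normalized inequality of Proposition \ref{selfnorm} and the pathwise argument built on it.

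\medskip
The model is described in Section \ref{setting} and the results are stated in Section \ref{estimation}. The oracle inequality is proved in Section \ref{prooforacle}, and Section \ref{otherproofs} contains two routine verifications.

\section{Statistical setting}\label{setting}

The setting is that of \cite{deschatre18}. We observe on $[0,T]$ a real continuous It\^o semimartingale
\[
X_t=X_0+\int_0^t\mu_s\,ds+\int_0^t\sigma_s\,dW_s,
\]
which generates the $\sigma$-field $\FX$, and a counting process $N$. Given $\FX$, the process $N$ is Poisson with intensity measure $d\Lambda_s=nq(X_s)\,ds$, where $n\ge1$ is an integer and $q\ge 0$ is unknown. We write $M=N-\Lambda$.

\begin{assumption}\label{assumptionX}
One of the following holds:
\begin{enumerate}
\item[(i)] $\sigma$ is bounded below by a positive constant, and both $\int_0^T|\mu_s|\,ds$ and $\sup_{t\le T}|\int_0^t\sigma_s\,dW_s|$ are integrable;
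\item[(ii)] $X_t=t$ on $[0,T]$.
\end{enumerate}
\end{assumption}

This assumption serves only to provide a locally bounded occupation density $y\mapsto l_T^y$. Almost surely, for every Borel function $\varphi\ge0$,
\begin{equation}\label{occupation}
\int_0^T\varphi(X_s)\,ds=\int_\R\varphi(y)\,l_T^y\,dy .
\end{equation}
In case (i), $l_T^y=\int_0^T\sigma_s^{-2}\,dL_s^y$, where $L$ is the semimartingale local time of $X$, see \cite[Chapter VI, Theorem 1.7 and Exercise 1.15]{revuz99}. In case (ii), $l_T^y={\bf 1}_{y\in[0,T]}$.

\medskip
The function $q$ is estimated on a compact interval $I$ of length $|I|$. The norm and scalar product of $L_2(I)$ are $\|\cdot\|_I$ and $\langle\cdot,\cdot\rangle_I$, and $\|\cdot\|_{I,\infty}$ is the supremum norm on $I$. We fix $\nu\in(0,1]$ such that the $\FX$-measurable event
\[
D=D(I,\nu)=\Big\{\inf_{y\in I}l_T^y\ge\frac{\nu T}{|I|}\Big\}
\]
has positive probability. We take $q$ bounded on $I$, since otherwise the upper bounds below are infinite. Only the jumps occurring while $X$ is in $I$ will be used, so we may also take $q=0$ outside $I$. The measure $\Lambda$ is then finite. Integrals against $N$, $M$ and $\Lambda$ are over $[0,T]$.

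\section{Local polynomial estimation}\label{estimation}

Fix a degree $m\ge0$ and a kernel $K$. As in \cite{deschatre18}, constants depending on $K$ may also depend on $m$.

\begin{assumption}\label{assumptionK}
The kernel $K$ is bounded, vanishes outside $[-1,1]$, and satisfies $K\ge K_{\min}{\bf 1}_{[-\Delta,\Delta]}$ on $\R$ for some $K_{\min},\Delta>0$. The set of bandwidths $\cH$ is finite, with
\[
\hmin=\min\cH\ge\frac{\|K\|_\infty\|K\|_1|I|}{n},\qquad \max\cH\le\frac{2|I|}{3\Delta}.
\]
\end{assumption}

Let $K_h(z)=h^{-1}K(z/h)$, $U(z)=(1,z,z^2/2!,\dots,z^m/m!)^\top$ and
\[
B(y,h)=\int_0^T U\Big(\frac{X_s-y}{h}\Big)U\Big(\frac{X_s-y}{h}\Big)^{\top}K_h(X_s-y){\bf 1}_{X_s\in I}\,ds .
\]
A jump at time $s$ contributes to the estimator the function $k_h(s)$ on $I$ defined by
\[
k_h(s)(y)=\frac1n\,U(0)^\top B(y,h)^{-1}U\Big(\frac{X_s-y}{h}\Big)K_h(X_s-y){\bf 1}_{X_s\in I},
\]
with the value $0$ if $B(y,h)$ is not positive definite. The local polynomial estimator and its conditional mean are
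\[
\hat q_h=\int k_h\,dN,\qquad q_h=\int k_h\,d\Lambda .
\]
We need only two properties of $k_h$.

\begin{proposition}\label{kernelbounds}
Under Assumptions \ref{assumptionX} and \ref{assumptionK}, there is a constant $c_K>0$, depending only on $K$ and $m$, with the following property. Let
\begin{equation}\label{rho}
\rho=\left(\frac{c_K|I|}{\nu^2T^2}\cdot\frac{1+\|q\|_{I,\infty}\|l_T\|_{I,\infty}|I|}{n}\right)^{1/2}.
\end{equation}
On $D$, for every $h\in\cH$, the map $g=k_h$ satisfies
\begin{equation}\label{condition}
\sup_{s\in[0,T]}\|g(s)\|_I\le\rho,\qquad \sup_{\|u\|_I\le1}\int\langle u,g\rangle_I^2\,d\Lambda\le\rho^2 .
\end{equation}
\end{proposition}

\subsection{Method for bandwidth selection}
Put
\[
\hat V_{h,h'}=\int\langle k_h,k_{h'}\rangle_I\,dN,\qquad \hat V_h=\hat V_{h,h}.
\]
Given $\alpha>0$, the bandwidth $\hat h$ of \cite{deschatre18} is a minimizer over $h\in\cH$ of
\begin{equation}\label{selection}
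\|\hat q_h-\hat q_{\hmin}\|_I^2+(\alpha-1)\hat V_h-\hat V_{\hmin}+2\hat V_{h,\hmin}.
\end{equation}

\subsection{Concentration inequality}
The next statement replaces both the Bernstein inequality and the U-statistic inequality used in \cite{deschatre18}.

\begin{proposition}\label{selfnorm}
Let $N$ be a Poisson process on $[0,T]$ with a finite deterministic intensity measure $\Lambda$, and let $M=N-\Lambda$. Let $a\in L_2(I)$ and let $f,g:[0,T]\to L_2(I)$ be bounded and measurable, all three deterministic. Suppose that $g$ satisfies \eqref{condition} for some number $\rho>0$. Put $S=a+\int f\,dM$, $Z=\int g\,dM$ and
\begin{equation}\label{zeta}
\zeta(a,f,g)=\frac{\left|\langle S,Z\rangle_I-\int\langle f,g\rangle_I\,dN\right|}{\left(\|S\|_I^2+\int\|f\|_I^2\,dN\right)^{1/2}} .
\end{equation}
Then
\[
\E\cosh\Big(\frac{\zeta(a,f,g)}{2\rho}\Big)\le2 .
\]
\end{proposition}

When the denominator in \eqref{zeta} vanishes, so does the numerator, and the ratio is read as $0$. Note that the denominator does not involve $g$. For this reason the variance of $\hat q_{\hmin}$, which need not be small, does not enter our bounds.

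\subsection{Oracle inequality}
Recall that $A=\alpha\vee\alpha^{-1}$ and that $\rho$ is given by \eqref{rho}.

\begin{proposition}\label{oracle}
Let Assumptions \ref{assumptionX} and \ref{assumptionK} hold, and let $x\ge1$ and $\epsilon\in(0,1)$. On $D$, with conditional probability given $\FX$ at least $1-8|\cH|e^{-x}$,
\begin{equation}\label{oracleproba}
\|\hat q_{\hat h}-q\|_I^2\le(A+\epsilon)\min_{h\in\cH}\|\hat q_h-q\|_I^2+\frac{16A^3}{\epsilon}\left(\|q_{\hmin}-q\|_I^2+49\rho^2x^2\right).
\end{equation}
Moreover,
\begin{equation}\label{oraclemean}
\begin{split}
\E\big(\|\hat q_{\hat h}&-q\|_I^2\mid D\big)\le(A+\epsilon)\min_{h\in\cH}\E\big(\|\hat q_h-q\|_I^2\mid D\big)\\
&+\frac{16A^3}{\epsilon}\Big(\E\big(\|q_{\hmin}-q\|_I^2\mid D\big)+49\,\E(\rho^2\mid D)\log(8|\cH|)^2\Big).
\end{split}
\end{equation}
\end{proposition}

In the form used in \cite{deschatre18}, this reads as follows.

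\begin{proposition}\label{original}
Under the same assumptions, on $D$, with conditional probability given $\FX$ at least $1-8|\cH|e^{-x}$,
\begin{equation}\label{originalproba}
\begin{split}
\|\hat q_{\hat h}-q\|_I^2\le{}&(A+\epsilon)\min_{h\in\cH}\|\hat q_h-q\|_I^2+C_2\|q_{\hmin}-q\|_I^2\\
&+\frac{C_3|I|}{\nu^2T^2}\cdot\frac{\left(1+\|q\|_{I,\infty}\|l_T\|_{I,\infty}|I|\right)x^2}{n},
\end{split}
\end{equation}
where $C_2=16A^3/\epsilon$ and $C_3=784c_KA^3/\epsilon$. For $n\ge2$,
\begin{equation}\label{originalmean}
\begin{split}
\E\big(\|\hat q_{\hat h}&-q\|_I^2\mid D\big)\le\Big(A+\frac{1}{2\log n}\Big)\min_{h\in\cH}\E\big(\|\hat q_h-q\|_I^2\mid D\big)\\
&+32A^3\log(n)\,\E\big(\|q_{\hmin}-q\|_I^2\mid D\big)\\
&+\frac{\tilde C_3|I|}{\nu^2T^2}\cdot\frac{\left(1+\|q\|_{I,\infty}\E(\|l_T\|_{I,\infty}\mid D)|I|\right)\log(n\vee|\cH|)^3}{n},
\end{split}
\end{equation}
where $\tilde C_3$ depends only on $c_K$ and $\alpha$.
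\end{proposition}

\begin{remark}
These inequalities imply both assertions of \cite[Proposition 6]{deschatre18}. The first assertion there is \eqref{originalproba} with $C_3$ of order $\epsilon^{-3}$ and an additional term in $x^3/(n^2\hmin)$. Its probability is printed as $C_1|\cH|e^{-x}$, a misprint for $1-C_1|\cH|e^{-x}$. The second assertion is \eqref{originalmean} with the fifth power of the logarithm in place of the third, and with three additional nonnegative terms, one of them of order $\log(n\vee|\cH|)^6/n$. It also contains $1/\log n$, so it too requires $n\ge2$.
\end{remark}

\section{Proof of Proposition \ref{oracle}}\label{prooforacle}

We combine Proposition \ref{selfnorm} with a pathwise inequality. For $h\in\cH$, write
\[
b_h=q_h-q,\qquad Z_h=\int k_h\,dM,\qquad r_h=\|b_h+Z_h\|_I=\|\hat q_h-q\|_I ,
\]
and, with the notation \eqref{zeta}, let
\[
\zeta=\max_{h\in\cH}\,\max\big\{\zeta(2b_h,k_h,k_h),\ \zeta(b_h,k_h,k_{\hmin})\big\}.
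\]

\begin{proposition}\label{pathwise}
On $D$, for every $h\in\cH$,
\[
r_{\hat h}\le\sqrt A\,r_h+A\left(2\|b_{\hmin}\|_I+7\zeta\right).
\]
\end{proposition}

\subsection{Proof of Proposition \ref{selfnorm}}
We use two standard facts about a Poisson process $N$ with finite intensity measure $\Lambda$.
\begin{itemize}
\item \emph{Colouring} \cite[Section 5.1]{kingman93}. If the points of $N$ receive independent uniform signs, the positive points and the negative points form two independent Poisson processes $N^+$ and $N^-$, each with intensity measure $\Lambda/2$.
\item \emph{Exponential formula} \cite[Section 3.2]{kingman93}. For a bounded measurable real function $\phi$, we have $\E\exp\left(\int\phi\,(dN-d\Lambda)\right)=\exp\left(\int(e^\phi-1-\phi)\,d\Lambda\right)$.
\end{itemize}

Give such signs $\eta_i$ to the points $\tau_i$ of $N$, and set
\begin{align*}
S^+&=S+\sum_i\eta_if(\tau_i)=a+\int f\,(2\,dN^+-d\Lambda),\\
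Z^-&=Z-\sum_i\eta_ig(\tau_i)=\int g\,(2\,dN^--d\Lambda).
\end{align*}
Given $N$, the signs are centered and orthonormal. Therefore
\begin{align*}
\E\big(\langle S^+,Z^-\rangle_I\mid N\big)&=\langle S,Z\rangle_I-\int\langle f,g\rangle_I\,dN,\\
\E\big(\|S^+\|_I^2\mid N\big)&=\|S\|_I^2+\int\|f\|_I^2\,dN ,
\end{align*}
which are the two expressions in \eqref{zeta}. Let $u=S^+/\|S^+\|_I$, with $u=0$ if $S^+=0$, and let $\xi=\langle u,Z^-\rangle_I$. Since $\langle S^+,Z^-\rangle_I=\|S^+\|_I\,\xi$, the conditional Cauchy--Schwarz inequality gives
\begin{equation}\label{cauchy}
\zeta(a,f,g)^2\le\E(\xi^2\mid N).
\end{equation}

Now condition on $N^+$. This fixes the function $\phi=\langle u,g\rangle_I/\rho$ and does not change the law of $N^-$. By \eqref{condition}, $|\phi|\le1$ and $\int\phi^2\,d\Lambda\le1$. We have $\xi/(2\rho)=\int\phi\,(dN^--\frac12d\Lambda)$, and $e^t-1-t\le t^2$ for $|t|\le1$, so that
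\[
\E\big(e^{\pm\xi/(2\rho)}\mid N^+\big)=\exp\Big(\frac12\int(e^{\pm\phi}-1\mp\phi)\,d\Lambda\Big)\le e^{1/2}\le2 .
\]
The function $t\mapsto\cosh\sqrt t=\sum_{j\ge0}t^j/(2j)!$ is increasing and convex on $[0,\infty)$. By \eqref{cauchy} and Jensen's inequality,
\[
\E\cosh\Big(\frac{\zeta(a,f,g)}{2\rho}\Big)\le\E\cosh\Big(\frac{\xi}{2\rho}\Big)\le2 ,
\]
as claimed. \qed

\subsection{Proof of Proposition \ref{pathwise}}
We use twice the fact that, for $y,z,c\ge0$,
\begin{equation}\label{divide}
y^2-z^2\le c(y+z)\quad\text{implies}\quad y\le z+c .
\end{equation}
Put $\bar r_h=r_h+\zeta$.

\medskip
\noindent{\bf Control of the variance term.}
Let $t_h=(\|b_h\|_I^2+\hat V_h)^{1/2}$. Expanding $r_h^2$ and using $\zeta(2b_h,k_h,k_h)\le\zeta$, we get
\[
t_h^2-r_h^2=\hat V_h-\langle2b_h+Z_h,Z_h\rangle_I\le\zeta\big(\|2b_h+Z_h\|_I^2+\hat V_h\big)^{1/2}\le\zeta(r_h+t_h).
\]
The last step is the triangle inequality in $L_2(I)\times\R$ for the vectors $(b_h+Z_h,0)$ and $(b_h,\hat V_h^{1/2})$. By \eqref{divide}, $t_h\le\bar r_h$, and in particular
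\begin{equation}\label{variance}
0\le\hat V_h\le\bar r_h^2 .
\end{equation}

\medskip
\noindent{\bf Control of the cross term.}
Let $R_h=\langle\hat q_h-q,\hat q_{\hmin}-q\rangle_I-\hat V_{h,\hmin}$, that is,
\[
R_h=\langle b_h+Z_h,b_{\hmin}\rangle_I+\big(\langle b_h+Z_h,Z_{\hmin}\rangle_I-\hat V_{h,\hmin}\big).
\]
From $\zeta(b_h,k_h,k_{\hmin})\le\zeta$ and \eqref{variance},
\begin{equation}\label{cross}
|R_h|\le\|b_{\hmin}\|_I\,r_h+\zeta\big(r_h^2+\hat V_h\big)^{1/2}\le\left(\|b_{\hmin}\|_I+2\zeta\right)\bar r_h .
\end{equation}

\medskip
\noindent{\bf Control of the criterion.}
Expanding the square in \eqref{selection} around $q$ shows that the criterion equals $\Gamma(h)+r_{\hmin}^2-\hat V_{\hmin}$, where
\begin{equation}\label{criterion}
\Gamma(h)=r_h^2+(\alpha-1)\hat V_h-2R_h .
\end{equation}
Thus $\hat h$ minimizes $\Gamma$. We have $0\le\bar r_h^2-r_h^2\le2\zeta\bar r_h$, and by \eqref{variance} the number $\bar r_h^2+(\alpha-1)\hat V_h$ lies between $\bar r_h^2$ and $\alpha\bar r_h^2$. With \eqref{cross} and $\gamma=2\|b_{\hmin}\|_I+6\zeta$, this gives, for every $h\in\cH$,
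\[
(\alpha\wedge1)\bar r_h^2-\gamma\bar r_h\le\Gamma(h)\le(\alpha\vee1)\bar r_h^2+\gamma\bar r_h .
\]
Insert these bounds in $\Gamma(\hat h)\le\Gamma(h)$ and divide by $\alpha\wedge1$. Since
$A=\frac{\alpha\vee1}{\alpha\wedge1}\ge\frac{1}{\alpha\wedge1}\ge1$, we obtain
\[
\bar r_{\hat h}^2-A\bar r_h^2\le A\gamma\big(\bar r_{\hat h}+\sqrt A\,\bar r_h\big).
\]
By \eqref{divide}, $r_{\hat h}\le\bar r_{\hat h}\le\sqrt A\,\bar r_h+A\gamma\le\sqrt A\,r_h+A(\zeta+\gamma)$. \qed

\subsection{Proof of Proposition \ref{oracle}}
We work on $D$, conditionally on $\FX$. Then $N$ is a Poisson process, and $b_h$, $k_h$ and $\rho$ are deterministic. Let $Y=\zeta/(2\rho)$. By Proposition \ref{kernelbounds}, Proposition \ref{selfnorm} applies to each of the $2|\cH|$ variables defining $\zeta$. Bounding a maximum by a sum,
\begin{equation}\label{coshY}
\E\big(\cosh Y\mid\FX\big)\le4|\cH| .
\end{equation}
Square the inequality of Proposition \ref{pathwise}, using $(y+z)^2\le(1+\epsilon/A)y^2+(1+A/\epsilon)z^2$ and $1+A/\epsilon\le2A/\epsilon$. This gives
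\begin{equation}\label{squared}
r_{\hat h}^2\le(A+\epsilon)\min_{h\in\cH}r_h^2+\frac{16A^3}{\epsilon}\left(\|b_{\hmin}\|_I^2+49\rho^2Y^2\right).
\end{equation}

\medskip
\noindent{\bf Proof of \eqref{oracleproba}.}
By \eqref{coshY} and Markov's inequality, $\mathbb{P}(Y>x\mid\FX)\le8|\cH|e^{-x}$. When $Y\le x$, \eqref{squared} implies \eqref{oracleproba}.

\medskip
\noindent{\bf Proof of \eqref{oraclemean}.}
By \eqref{coshY} and the convexity of $t\mapsto\cosh\sqrt t$, we have $\cosh\big(\E(Y^2\mid\FX)^{1/2}\big)\le4|\cH|$. Hence $\E(Y^2\mid\FX)\le\log(8|\cH|)^2$. Take expectations in \eqref{squared}, first given $\FX$ and then given $D$, and bound the expectation of the minimum by the minimum of the expectations. \qed

\section{Other proofs}\label{otherproofs}

\subsection{Proof of Proposition \ref{kernelbounds}}
Write $|\cdot|$ for the Euclidean norm on $\R^{m+1}$ and let
\[
\kappa=K_{\min}\min_{|v|=1}\int_0^{\Delta/2}\big(v^\top U(z)\big)^2dz .
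\]
This number is positive, because the unit sphere is compact and $v^\top U$ is a nonzero polynomial. Changing the signs of alternate coordinates of $v$ shows that integrating over $[-\Delta/2,0]$ gives the same minimum.

Let $y\in I$ and $h\in\cH$. Since $\Delta h\le|I|$, the interval $I$ contains $[y,y+\Delta h/2]$ or $[y-\Delta h/2,y]$. By \eqref{occupation} and $K\ge0$, on $D$ and for $|v|=1$,
\[
v^\top B(y,h)v=\int_I\Big(v^\top U\Big(\frac{z-y}{h}\Big)\Big)^2K_h(z-y)\,l_T^z\,dz\ge\frac{\kappa\nu T}{|I|}.
\]
Also $|U(0)|=1$, and $|U(z)|\le\sqrt e\le2$ for $|z|\le1$. Hence
\[
|k_h(s)(y)|\le\frac{\bar w}{n}K_h(X_s-y){\bf 1}_{X_s\in I},\qquad \bar w=\frac{2|I|}{\kappa\nu T}.
\]
The lower bound on $\hmin$ now gives
\[
\|k_h(s)\|_I^2\le\frac{\bar w^2\|K\|_\infty\|K\|_1}{n^2h}\le\frac{\bar w^2}{n|I|}.
\]
Next, let $\|u\|_I\le1$ and extend $u$ by zero outside $I$. By \eqref{occupation} and Young's inequality for convolutions,
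\[
\int\langle u,k_h\rangle_I^2\,d\Lambda\le\frac{\bar w^2}{n}\int_I(K_h*|u|)(z)^2q(z)\,l_T^z\,dz\le\frac{\bar w^2\|K\|_1^2\|q\|_{I,\infty}\|l_T\|_{I,\infty}}{n}.
\]
Both bounds are at most $\rho^2$ if $c_K=4(1\vee\|K\|_1^2)/\kappa^2$. \qed

\subsection{Proof of Proposition \ref{original}}
Inequality \eqref{originalproba} is \eqref{oracleproba} with $\rho$ replaced by its value \eqref{rho}. For $n\ge2$, apply \eqref{oraclemean} with $\epsilon=1/(2\log n)\in(0,1)$. Since $\log(8|\cH|)\le4\log(n\vee|\cH|)$, we obtain \eqref{originalmean} with $\tilde C_3=32\cdot49\cdot16\,c_KA^3$. \qed

\end{document}
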